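# Mirror symmetry of the affine Toda systems via Demazure algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jin and Yun identifying the wrapped Fukaya category of the affine Toda system of a complex reductive group $G$ with coherent sheaves on the regular centralizer group scheme of $G^\vee$. We show that both are the category of perfect modules over one ordinary ring, the affine Demazure algebra. This ring is the wrapped Floer cohomology of a cotangent fiber.

## 1. Introduction

### 1.1. The Toda system and its mirror

The Toda system $\mathcal J_L$ of a complex reductive group $L$ is the family of centralizers of regular elements of its Lie algebra. Its mirror is a stack, defined as follows. Given a reductive group $H$, choose a central isogeny $H_1\to H$ such that $H_1$ has simply connected derived group. Let $\Gamma$ be the kernel and $T_1\subset H_1$ a maximal torus, and put
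$$\mathcal S_H=[(T_1/\!/W)/\Gamma].$$
Jin [J] proved that $\mathcal W(\mathcal J_L)\simeq\operatorname{Coh}(\mathcal S_{L^\vee})$.

Jin and Yun [JY] introduced the affine Toda system $\mathcal M_G$, a moduli space of irregular Higgs bundles on $\mathbb P^1$, and found the mirror of its neutral component $\mathcal M_G^\circ$. The centralizers in $H^{\rm ad}$ of the regular elements of $H_1$ descend to a smooth affine commutative group scheme over $T_1/\!/W$ (see [St] and [Ngô, §2.1]). Its quotient by $\Gamma$ is denoted $J_H^{H^{\rm ad}}\to\mathcal S_H$. The mirror is this stack for $H=G^\vee$.

### 1.2. Main result

Our purpose is a new proof of [JY, Theorem 3.2.1].

**1.2.1. Theorem.** *Let $G$ be a connected complex reductive group. Compatible systems of Kostant sections $(S_J)$ exist (Definition 6.2.1). Each one determines an equivalence of dg categories*
$$\mathcal W(\mathcal M_G^\circ)\simeq\operatorname{Coh}\big(J^{G^{\vee,\rm ad}}_{G^\vee}\big)$$
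*which sends the member $S_I\subset\mathcal T_G$ to the structure sheaf. In particular, if $G$ is adjoint, the unique Kostant section of $\mathcal T_G$ is sent to the structure sheaf.*

### 1.3. Proof sketch

The space $\mathcal M_G^\circ$ is covered by the Toda systems of the pseudo-Levi subgroups $L_J$, all of which contain $T^*T$. Fix a cotangent fiber $F\subset T^*T$. It split-generates the wrapped category of each piece, and its endomorphism algebra $\mathbb E_J$ there lies in degree zero. The gluing data therefore form a diagram of ordinary rings, and there are no higher coherences to track.

Let $\mathbb H$ be the affine Demazure algebra and $\mathbb H_J$ its finite type subalgebras. We prove
$$\mathcal W(\mathcal M_G^\circ)\simeq\operatorname*{colim}_J\operatorname{Perf}\mathbb E_J\simeq\operatorname*{colim}_J\operatorname{Perf}\mathbb H_J\simeq\operatorname{Perf}\mathbb H\simeq\operatorname{Coh}\big(J^{G^{\vee,\rm ad}}_{G^\vee}\big).$$

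- The first equivalence is sectorial descent (§3).
- The second holds because a homomorphism between the rings $\mathbb H_J$ is determined by one integer for each simple root (§4.2).
- The third comes from the length filtration (§4.3).
- The fourth is Morita theory together with a computation in rank one (§5).

### 1.4. Relation to earlier work

Like [JY], we rely on the finite type theorem of [J] and on the theory of Liouville sectors [GPS1, GPS2]. From [JY] we take the plan of gluing finite Toda systems, the charts of §2, the shape of the Liouville forms, and the collar deformation in Lemma 3.6.2. No result of [JY] is assumed.

Sections 4–6 below replace the Weil restriction theorems and the construction of coherently compatible equivariant mirror functors in [JY, §§6–8 and Appendix C]. Rescaling and convexity replace the inductive constructions with admissible coverings.

The ring $\mathbb H$ is due to Kostant and Kumar [KK]; see [LSS] for the affine version used here. Its relation to regular centralizers is essentially the description given by Bezrukavnikov, Finkelberg and Mirković [BFM]. Additive analogues appear in [Gi] and [GG], and checking in codimension one follows [DG] and [Ngô]. The filtration in §4.3 is the one behind the contractibility of the Davis complex [Da]; categorical colimit theorems of this kind are proved in [TT]. Nil-Hecke algebras occur as Floer algebras in [ADLSZ]. The dynamical arguments in §3 are classical [Co, Ha].

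### 1.5. Conventions

Categories are $\mathbb C$-linear and derived, and $\mathcal W$ is idempotent complete. We use the real part $\omega$ of the holomorphic symplectic form, its canonical grading, and the trivial background class. Tori carry their invariant spin structures.

Let $T\subset G$ be a maximal torus with compact form $T_c$. Put $\Lambda=X_*(T)$ and $R=\mathbb C[\Lambda]=\mathcal O(T^\vee)$, with monomials $x^\lambda$. An *$R$-ring* is a $\mathbb C$-algebra with a homomorphism from $R$, not necessarily central.

The sets $I\subset\tilde I$ index the finite and the affine simple roots $\alpha_j$, and $a_j\in\Lambda$ is the coroot of the linear part of $\alpha_j$. Let $\mathcal P$ be the poset of subsets $J\subset\tilde I$ that generate a finite subgroup $W_J\subset W_{\rm aff}$, and let $w_J$ be the longest element of $W_J$. Write $L_J\supset T$ for the Levi subgroup of the corresponding parahoric. Finally, put $\mathcal M=\mathcal M_G^\circ$ and $\mathbf J=J^{G^{\vee,\rm ad}}_{G^\vee}$.

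## 2. The space $\mathcal M_G$

In this section we cover $\mathcal M$ by finite Toda systems and map it to a manifold with corners. This follows [JY, §2] and [J, §2], with proofs included.

### 2.1. Definition of $\mathcal M_G$

Let $\mathbf I_0^+$ and $\mathbf I_\infty^+$ be the pro-unipotent radicals of opposite Iwahori subgroups at $0,\infty\in\mathbb P^1$. Let $\psi_0$ and $\psi_\infty$ be characters of their Lie algebras that are nonzero exactly on the root spaces of the $\alpha_j$ and of the $-\alpha_j$, respectively.

The space $\mathcal M_G$ classifies $G$-bundles with these level structures, together with a Higgs field on $\mathbb G_m$ whose residue pairings with the two Lie algebras are $\psi_0$ and $\psi_\infty$. It is a twisted cotangent bundle of $\operatorname{Bun}_G(\mathbf I_0^+,\mathbf I_\infty^+)$, and $\mathcal M$ is the part over the neutral component.

### 2.2. Open covering by finite Toda systems

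Identify $\mathfrak l_J^*$ with $\mathfrak l_J$. Then $\psi_0$ and $-\psi_\infty$ give regular nilpotent elements $n_J^-$ and $n_J^+$. Put
$$\mathcal T_J=N_J^-\backslash\{(h,\theta)\in L_J\times\mathfrak l_J:\ \theta\in n_J^-+\mathfrak b_J,\ \ \operatorname{Ad}(h)\theta\in n_J^++\mathfrak b_J^-\}/N_J.\tag{2.1}$$
Thus $\mathcal T_I=\mathcal T_G$ and $\mathcal T_\varnothing=T^*T$.

The set $\mathcal K_J=\{h\in w_JT:\operatorname{Ad}(h)n_J^-=n_J^+\}$ is a $Z(L_J)$-torsor, and translation by any of its points identifies $\mathcal T_J$ with $\mathcal J_{L_J}$. By Kostant's slice theorem, the part of $\mathcal T_J$ over the cell of $w_J$ is $\mathcal K_J\times\mathfrak c_J$, where $\mathfrak c_J=\mathfrak l_J/\!/L_J$. The slices $\{h\}\times\mathfrak c_J$ are the *Kostant sections*.

**2.2.1. Lemma.** *We have $\mathcal M=\bigsqcup_{J\in\mathcal P}\mathcal K_J\times\mathfrak c_J$. The union of the strata indexed by subsets of $J$ is open and symplectomorphic to $\mathcal T_J$. The stratum $T^*T$ is dense.*

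*Proof.* By the Birkhoff decomposition, a bundle in the neutral component is glued by some $g\in wT$ with $w\in W_{\rm aff}$. A Higgs field is then a form $\varphi\in\mathfrak g^*[t^{\pm1}]dt$ which restricts to $\psi_0$ at $0$ and whose $g$-conjugate restricts to $\psi_\infty$ at $\infty$.

Let $J=\{j:w\alpha_j<0\}\in\mathcal P$. For $j\in J$, both conditions prescribe $\varphi$ on the root space of $\alpha_j$. They are compatible only if $-w\alpha_j$ is simple. Assume this, and work in one simple factor at a time. Then $w'=ww_J$ sends each $\alpha_j$ with $j\in J$ to a simple root. For $i\notin J$, the root $w'\alpha_i$ is congruent to $w\alpha_i$ modulo the span of the simple roots $-w\alpha_j$. The root $w\alpha_i$ is positive and lies outside that span, so $w'\alpha_i>0$. Hence $w'=1$, and only the cells $w=w_J$ occur.

The cells with $w\in W_J$ form the open substack $N_J^-\backslash L_J/N_J$. Split $\mathfrak g[t^{\pm1}]$ into $\mathfrak l_J$, the remaining positive root spaces, and the remaining negative ones. For $g\in L_J$, the two conditions determine $\varphi$ on the last two summands, and they impose (2.1) on its restriction to $\mathfrak l_J$. So the twisted cotangent bundle of this open substack is $\mathcal T_J$. The strata with $J\neq\varnothing$ have positive codimension. ∎

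### 2.3. The map to $\Delta$

Give $\mathfrak a=\Lambda\otimes\mathbb R$ a $W$-invariant inner product. Let $\mathfrak a_J=\bigcap_{j\in J}\ker\alpha_j$, and let $q_J\in\mathfrak a_J$ be the orthogonal projection of $q\in\mathfrak a$. Write
$$q=q_J+\sum_{j\in J}(\log u_j)\,a_j .$$
The coordinates $(u,q_J)$ embed $\mathfrak a$ in $U_J=\mathbb R_{\ge0}^J\times\mathfrak a_J$.

The $U_J$ glue to a manifold with corners $\Delta$, the nonnegative part of a toric variety. Its strata are $\Delta_J=\{0\}\times\mathfrak a_J$. It is the product of a compact space and $\mathfrak z=\bigcap_{j\in\tilde I}\ker\alpha_j$.

The map $T^*T\to T\xrightarrow{\log|\cdot|}\mathfrak a$ extends to $\pi:\mathcal M\to\Delta$. Indeed, on $\mathcal T_J$ the coordinate $q_J$ is given by characters of $L_J$, and $u_j$ by a power of the absolute value of a highest weight matrix coefficient of $h$. The latter vanishes on $w_JT$. Hence $\pi^{-1}(\Delta_J)=\mathcal K_J\times\mathfrak c_J$ and $\pi^{-1}(U_J)=\mathcal T_J$. Splitting off $\exp\mathfrak a_J\subset Z(L_J)$ gives
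$$\mathcal T_J=\mathcal T_J'\times T^*\mathfrak a_J,\qquad \pi^{-1}(\Delta_J)=C_J\times\mathfrak c_J'\times T^*\mathfrak a_J.\tag{2.2}$$
Here $C_J$ is a finite union of compact tori and $\mathfrak c_J'$ is a real vector space. We write $p_J$ for the fiber coordinate of $T^*\mathfrak a_J$.

The standard Liouville flow of $\mathcal T_J$ is
$$(h,\theta)\mapsto\big(s^{-\rho_J^\vee}hs^{-\rho_J^\vee},\ s\operatorname{Ad}(s^{\rho_J^\vee})\theta\big),\qquad s>0.$$
On $T^*T$ its generator is the Euler field plus the constant vector field
$$c_J=-2\rho_J^\vee\in\mathfrak a .$$
The flow fixes $C_J$ and expands $\mathfrak c_J'$ linearly. Its weights normal to $C_J$ in $\mathcal T_J'$ are $1$, coming from the center, and $d$ and $1-d$, where $d\ge2$ runs over the degrees of $L_J^{\rm der}$.

## 3. Fukaya category of $\mathcal M_G$

In this section we construct a Weinstein sectorial covering of $\mathcal M$ and identify its pieces.

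### 3.1. Liouville sectors

We use the following facts from [GPS1, GPS2]. An inclusion of Liouville sectors induces a functor on $\mathcal W$, and deformation equivalent inclusions induce equivalent functors. Corners are treated by rounding.

Cylindrical hypersurfaces $\{f_i=0\}$ are *sectorial* provided there are functions $P_i$ near them, linear at infinity, such that
$$\{f_i,f_k\}=\{P_i,P_k\}=0,\qquad\{P_i,f_k\}=\pm\delta_{ik}.$$
Consider a finite covering $X=\bigcup X_i$ whose boundaries, together with $\partial X$, are sectorial. It is *Weinstein* if the symplectic reduction of each stratum of this arrangement has a convexification that is Weinstein up to deformation. In that case [GPS2, Theorem 1.35] gives
$$\mathcal W(X)\simeq\operatorname*{colim}_{\sigma\neq\varnothing}\ \mathcal W\Big(\bigcap_{i\in\sigma}X_i\Big).\tag{3.1}$$

### 3.2. Admissible vector fields

**3.2.1. Definition.** A function on an open subset of $\Delta$ is *adapted* if, near each point of each $\Delta_J$, it is a smooth function of $q_J$. A vector field is *adapted* if near each such point it has the form $Y_J(q_J)$, with $Y_J$ a vector field on $\mathfrak a_J$. It is *admissible* if it has the form $c_J+V_J(q_J)$, with $V_J$ a vector field on $\mathfrak a_J$.

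For $J'\subset J$ we have $c_J-c_{J'}\in\mathfrak a_{J'}$, so $c_J$ is admissible on $U_J$. Products of a bump function in $q_J$ with bump functions in the $u_j$ that are constant near $0$ give adapted partitions of unity.

By (2.2), an adapted function $f$ defines a smooth function on $\mathcal M$. So does $\langle p,Y\rangle$ for an adapted field $Y$, where $p$ is the fiber coordinate of $T^*\mathfrak a$. For admissible $V$, let $Z_V$ be the Euler field of $T^*T$ plus the cotangent lift of $V$. Near $\pi^{-1}(\Delta_J)$ it is the standard Liouville field of $\mathcal T_J$ plus the cotangent lift of $V_J$. So it extends to a Liouville vector field on $\mathcal M$.

**3.2.2. Domains.** A *domain* is a compact set $D\subset\Delta$ cut out by finitely many equations and inequalities $f_i\ge0$. The functions must be adapted, with zero sets mutually transverse on each stratum. Put $D^J=D\cap\Delta_J$.

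Let $X_D$ be $\pi^{-1}(D)$ if there are no equations, and its symplectic reduction otherwise. Near the part over $D^J$, it is an open subset of $\mathcal T_J'\times T^*D^J$.

An admissible field $V$ on $D$ is *collared* along hypersurfaces $\{f_i=0\}$ if there are adapted fields $Y_i$ near them such that
$$Y_if_k=\delta_{ik},\qquad[Y_i,Y_k]=0,\qquad Vf_i=0,\qquad[V,Y_i]=0.\tag{3.2}$$
Each condition is imposed near the hypersurfaces it mentions. "Collared" alone refers to the faces of $D$. We round corners by taking a regularized minimum of the $f_i$, which preserves this property.

**3.2.3. Lemma.** *Collared fields exist for any finite transverse collection of adapted hypersurfaces. They may be taken to vanish near a ball $O\subset\mathfrak a$ disjoint from the hypersurfaces. The same holds in a one-parameter family, with prescribed choices at the ends.*

*Proof.* Choose $Y_1,\dots,Y_n,V$ in turn. At each step the conditions are affine linear in the new field. Near a point of $\Delta_J$ all the data are pulled back from $\mathfrak a_J$. There we have coordinates, including the $f_i$ that vanish at the point, in which the fields already chosen are the $\partial/\partial f_i$. This gives local solutions.

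Product bump functions in these coordinates give an adapted partition of unity that is killed by each chosen $Y_i$ near $\{f_i=0\}$. Patching with it preserves (3.2). Parameters change nothing. ∎

**3.2.4. Rescaling.** Call $V$ *expanding* if $p_J\to0$ along every backward orbit of $Z_V$ over each $D^J$. Call it *small* if $|\mathcal L_Vg|\le g$, where $g$ is the induced metric on $D\cap\mathfrak a$. Small fields are expanding, because along the flow
$$\tfrac{d}{dt}|p_J|^2=2|p_J|^2-(\mathcal L_{V_J}g)(p_J,p_J).$$

For $0<\epsilon\le1$, replace $D$ by $\epsilon^{-1}D$ and $V$ by $V(\epsilon q)$. This keeps $V$ admissible and collared. It slows down the flow on the base, so it keeps $V$ expanding. It also multiplies $\mathcal L_Vg$ by $\epsilon$, and $\mathcal L_Vg$ is bounded because $D$ is compact. Hence *every compact family of admissible fields becomes small after rescaling.*

### 3.3. Liouville structures

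**3.3.1. Lemma.** *Let $Z$ be a complete vector field whose backward orbits all converge to a fixed compact set. Then there is a compact invariant set, the* core*, which attracts all compact sets in backward time. Its complement is $\mathbb R\times\Sigma$, with $\Sigma$ compact and $Z=\partial_t$.*

*Proof.* Let $\phi^t$ be the flow and $N$ a compact neighborhood of the given set. By compactness there is $t_0$ such that each point of $N$ returns to $N$ after a backward time in $[1,t_0]$. So $N'=\bigcup_{0\le t\le t_0}\phi^{-t}N$ is backward invariant and absorbs all compact sets. The core is $\bigcap_{t\ge0}\phi^{-t}N'$.

Off the core, the flow is free and proper. Each orbit there is unbounded in forward time, so it crosses the frontier of a fixed compact neighborhood of $N'$. The orbit space is therefore a compact manifold, and a principal $\mathbb R$-bundle is trivial. ∎

**3.3.2. Proposition.** *If $V$ is collared and expanding, then $(X_D,\iota_{Z_V}\omega)$ is a Liouville sector with corners. Hypersurfaces along which $V$ is collared are sectorial. Smooth families of such data give deformations of sectors.*

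*Proof.* Let $J\subsetneq J'$. Near a point of $\Delta_{J'}$, on the stratum $\Delta_J$, we have $V_J=c_{J'}-c_J+V_{J'}$. Hence
$$\langle q_J,V_J\rangle=\sum_{j\in J'\setminus J}\langle a_j,c_{J'}-c_J\rangle\log u_j+\langle q_{J'},V_{J'}\rangle.$$
The coefficients are negative, since $\alpha_j(c_{J'}-c_J)=-2+\alpha_j(2\rho_J^\vee)\le-2$. So the left side tends to $+\infty$ at this point. By compactness of $D$,
$$\langle q_J,V_J\rangle\ge1\quad\text{outside a compact subset of }D^J.\tag{3.3}$$

Now consider $Z_V$ on the invariant stratum $C_J\times\mathfrak c_J'\times T^*D^J$. It is complete, being linear in the fiber directions. Along a backward orbit:

- $q_J$ eventually stays in a fixed ball, by (3.3);
- $p_J$ tends to zero, by assumption;
- the $\mathfrak c_J'$-coordinate tends to zero, by §2.3.

There are finitely many strata, so Lemma 3.3.1 applies and $X_D$ is cylindrical at infinity. For a family, apply that lemma to the total space.

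By (3.2), the functions $P_i=\langle p,Y_i\rangle$ satisfy $Z_VP_i=P_i$ and the bracket relations of §3.1. ∎

For a ball $O\subset\mathfrak a$ near which $V=0$, the sector $X_O$ is $T^*T_c\times T^*O$ with its standard Liouville form.

**3.3.3. Corollary.** *Let $D_s$ be an isotopy of domains, and let $V_0,V_1$ be collared expanding fields on $D_0,D_1$. Then $X_{D_0}$ and $X_{D_1}$ are deformation equivalent.*

*If moreover $O_s\subset D_s\cap\mathfrak a$ are interior balls and $V_i=0$ near $O_i$, then the inclusions $X_{O_i}\subset X_{D_i}$ are deformation equivalent. The deformation is constant on the factor $T^*T_c$ of the subsector.*

*Proof.* Join $V_0$ to $V_1$ by Lemma 3.2.3, and choose $\epsilon$ making the whole family small. Rescale $V_0$ down to $\epsilon$, traverse the rescaled family, and undo the rescaling. All the fields along this path are expanding. ∎

**3.3.4. The category $\mathcal W(\mathcal M)$.** For semisimple $G$, take $D=\Delta$ and $\mathcal W(\mathcal M)=\mathcal W(X_\Delta)$. The Liouville forms used in [JY, §5] are by definition of the form $\iota_{Z_V}\omega$, with $V$ admissible and small. So Corollary 3.3.3 shows that this is their category.

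In general $\mathcal M$ has a factor $T^*\mathfrak z$, which is read as the cotangent sector of a ball. Thus we take $D=\{f_0\ge0\}$, where $f_0=1-|q_{\mathfrak z}|^2$.

### 3.4. Weinstein structures

**3.4.1. Proposition.** *In Proposition 3.3.2, the convexification of $X_D$ is Weinstein up to deformation.*

*Proof.* Round the corners. Convexification replaces the factor $T^*[0,\epsilon)$ of a boundary collar by a plane. So it is obtained by enlarging $D$ slightly, making $V$ point outward along the boundary, and completing a neighborhood of the core. The proof of Proposition 3.3.2 provides the core in this setting too, since only the backward flow is needed. Outward pointing admissible fields form a convex set, so by rescaling we may use any one of them that is small.

*Choice of $V$.* Patch the functions $\langle c_J,q\rangle$ to a function $\Psi$ on $D\cap\mathfrak a$ that has the form $\langle c_J,q\rangle+\Psi_J(q_J)$ near each $D^J$. Then $V=\nabla\Psi$ is admissible, with $V_J=\nabla\Psi_J$. Add an adapted function so that $V$ points outward. By (3.3), the critical set of $\Psi_J$ is compact. Small adapted perturbations, made in order of decreasing $|J|$, therefore make each $\Psi_J$ Morse with distinct critical values. Rescale so that $V$ is small.

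*A Lyapunov function.* List the critical points $z_1,\dots,z_n$ in lexicographically increasing order of $(|J|,\Psi_J(z))$. Over $z_m\in D^J$ the zero set of $Z=Z_V$ is a copy $\Theta_m$ of $C_J$, and each backward orbit converges to some $\Theta_m$.

Let $\Omega_m$ be the set of points of the completion whose backward limit lies in $\Theta_1\cup\dots\cup\Theta_m$. It is open, because the strata are invariant and $\Psi_J$ decreases in backward time. By Lemma 3.3.1, it has a compact core $\mathfrak k_m$, with a time coordinate $t_m$ on $\Omega_m\setminus\mathfrak k_m$.

Let $\chi$ increase strictly from $0$ to $1$ on $[0,2]$ and be locally constant elsewhere. For rapidly decreasing $\epsilon_k>0$, the sum
$$g_m=\sum_{k\in\mathbb Z}\epsilon_k\,\chi(t_m-k)$$
extends smoothly to the whole completion. It satisfies $Zg_m>0$ on $\Omega_m\setminus\mathfrak k_m$ and is flat elsewhere. The last function $g_n$ may instead be taken exhausting.

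The set $\mathfrak k_m\setminus\Omega_{m-1}$ is compact and invariant, and all its orbits come from $\Theta_m$. Since $V_J$ is a gradient and the fibers are expanded, this set equals $\Theta_m$. Thus $\Phi=\sum g_m$ satisfies $Z\Phi>0$ away from the $\Theta_m$, and is flat along them.

*Nondegeneracy.* The weights of $Z$ normal to $\Theta_m$ are those of §2.3, together with $\mu$ and $1-\mu$ for the Hessian eigenvalues $\mu$ of $\Psi_J$. As $0<|\mu|\le\frac12$, all weights are real and nonzero. So near $\Theta_m$ there is a function $\Phi_m$, vanishing to second order along $\Theta_m$, with $Z\Phi_m\ge\operatorname{dist}(\cdot,\Theta_m)^2$. Adding small cut-off multiples of the $\Phi_m$ to $\Phi$ gives a Morse–Bott Lyapunov function.

Finally, near $\Theta_m$ the Liouville structure splits off a standard factor $T^*\Theta_m$. Choose a Morse function $k$ on $\Theta_m$. Perturb $Z$ by the Hamiltonian lift of a small multiple of $\nabla k$, and $\Phi$ by a small multiple of $k$, cutting off both where $Z\Phi>0$. The result is Weinstein. ∎

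### 3.5. A Weinstein sectorial covering

Call a domain *convex of type $J$* if, after rounding, it is $\{f\ge0\}\subset U_J$, where $f$ is adapted on $U_J$, concave on $\mathfrak a$, and positive at the origin of $\Delta_J$.

By concavity, $0$ is a regular value of such an $f$ on every stratum. These conditions, and compactness of $\{f\geq0\}$, survive convex combinations. So *any two convex domains of type $J$ are isotopic.* The isotopy can be made to match given interior balls in $\mathfrak a$.

Fix a smooth convex function $\beta\geq0$ that vanishes exactly on $(-\infty,0]$. For each maximal element $v\in\mathcal P$ put
$$f_v=b_v-\sum_{j\in v}\beta(\log u_j)\ \text{ on }U_v,\qquad D_v=\{f_v\ge0,\ f_0\ge0\}.$$
For large constants $b_v$, the open sets $\{f_v>0\}$ cover the compact set $\{f_0\ge0\}$. By Sard's theorem, the hypersurfaces are transverse for generic $b_v$.

Choose $V$ collared along all of them and zero near a small ball $O$ about $0\in\mathfrak a$. Rescale so that $V$ is small. By Propositions 3.3.2 and 3.4.1, the $X_{D_v}$ form a Weinstein sectorial covering, since the closure of every stratum of the arrangement is a domain.

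For a nonempty set $\sigma$ of maximal elements, put
$$X_\sigma=\bigcap_{v\in\sigma}X_{D_v},\qquad J(\sigma)=\bigcap_{v\in\sigma}v .$$
A regularized minimum of concave adapted functions is concave and adapted. So $X_\sigma$ lies over a convex domain of type $J(\sigma)$.

Each $J\in\mathcal P$ equals $J(\sigma)$ for $\sigma=\{v:v\supset J\}$. Write $X_J$ for the corresponding sector. Then $J\mapsto X_J$ is a diagram of inclusions, and every $X_J$ contains $X_O$.

### 3.6. The local pieces

We recall Jin's sector $\overline{\mathcal T}_J$ from [J, §3], in the form reviewed in [JY, Appendix B]. For $J=\varnothing$ it is $T^*T_c$ times the cotangent bundle of a ball.

Otherwise, take a neighborhood $\mathcal C$ of $0\in\mathbb R_{\ge0}^J$ bounded by an adapted hypersurface $\Sigma$ transverse to $c_J$. Take a small admissible field $V_\Sigma$ on $\Sigma$ that vanishes near a ball $O_\Sigma$, and extend it by the flow of $c_J$. The flow of the adapted field $c_J-V_\Sigma$ gives an identification
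$$\mathbb R_{\ge0}^J\setminus\{0\}=\Sigma\times\mathbb R_{>0},\qquad \Sigma=\{\tau=1\},\qquad c_J=V_\Sigma+\tfrac12\tau\partial_\tau .$$
The part of $\mathcal T_J'$ over this set is thus $X_\Sigma\times T^*\mathbb R_{>0}$.

To obtain $\overline{\mathcal T}_J$, add the boundary $\tau=0$ and multiply by the cotangent bundle of a ball in $\mathfrak a_J$. The part of a boundary collar lying over $O_\Sigma$ is a subsector $T^*\overline T$. The cotangent fiber identifies $\operatorname{Ind}\mathcal W(T^*\overline T)$ with $\operatorname{Mod}R$. *Restriction* means the right adjoint, on ind-completions, of the functor induced by an inclusion.

Let $\varpi:T^\vee\to\mathcal S_{L_J^\vee}$ be the projection. A character $\kappa$ of $\Gamma$ gives a line bundle $\mathcal O^\kappa$ on $\mathcal S_{L_J^\vee}$.

**3.6.1. Theorem** (Jin [J, Theorem 7.7 and Proposition 7.8]). *There is an equivalence $\mathcal W(\overline{\mathcal T}_J)\simeq\operatorname{Coh}(\mathcal S_{L_J^\vee})$ under which*

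1. *the Kostant sections are, up to isomorphism, the line bundles $\mathcal O^\kappa$;*
2. *restriction to $T^*\overline T$ is $\varpi^*$.*

**3.6.2. Lemma.** *If $J=J(\sigma)$, the inclusion $X_O\subset X_\sigma$ is deformation equivalent to $T^*\overline T\subset\overline{\mathcal T}_J$. The deformation is constant on the factor $T^*T_c$ of the subsector.*

*Proof.* For $J=\varnothing$ this is Corollary 3.3.3. Otherwise, deform $\frac12\tau\partial_\tau$ linearly to $\gamma(\tau)\partial_\tau$, where $\gamma=0$ on $[0,4]$, $\gamma=\tau/2$ for large $\tau$, and $0\le\gamma'<1$. Nothing changes near the Kostant sections. On $X_\Sigma\times T^*\mathbb R_{\ge0}$ the flow is a product, and backward orbits converge to a fixed compact set. By Lemma 3.3.1 this is a deformation of sectors.

Next push the boundary to $\tau=1$ and the collar to $2\le\tau\le3$. We reach an inclusion $X_{O'}\subset X_{D'}$, where $D'=\mathcal C\times(\text{ball})$. The field $V_\Sigma+\gamma\partial_\tau$ is collared and expanding, and it vanishes near $O'$.

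The hypersurfaces $\Sigma$ and $\{\sum_{j\in J}\beta(\log u_j)=1\}$ are both adapted, and each crosses every orbit of $c_J$ in $\mathbb R^J_{\ge0}\setminus\{0\}$ once, transversally. Interpolating along these orbits shows that $D'$ is isotopic to a convex domain of type $J$. Now apply Corollary 3.3.3. ∎

We use this lemma to regard Kostant sections as objects of $\mathcal W(X_J)$. When $L_J$ is semisimple, they are Lagrangians that stay fixed throughout the deformation.

## 4. Demazure algebras

In this section we prove the two algebraic facts that carry out the gluing.

### 4.1. Definition

Let $\mathbb K=\operatorname{Frac}R$, on which $W_{\rm aff}$ acts through $W$. Put
$$\partial_j=(1-x^{a_j})^{-1}(1-s_j)\in\mathbb K\rtimes W_{\rm aff}.$$
Let $\mathbb H$ be the algebra generated by $R$ and all the $\partial_j$. Let $\mathbb H_J$ be the algebra generated by $R$ and the $\partial_j$ with $j\in J$. For $J\in\mathcal P$, the ring $\mathbb H_J$ acts faithfully on $R$; we call this the *tautological module*.

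We use two classical results; see [HLS, §§1–2] for both.

- **(D1)** The $\partial_j$ satisfy the braid relations.
- **(D2)** If $L_J^\vee$ has simply connected derived group, then $R$ is free over $R^{W_J}$ and $\mathbb H_J=\operatorname{End}_{R^{W_J}}(R)$.

Each braid relation involves a pair of finite type, so (D1) defines $\partial_w$ for all $w\in W_{\rm aff}$. The relations $\partial_j^2=\partial_j$ and $\partial_jr=s_j(r)\partial_j+\partial_j(r)$ show that the $\partial_w$ span $\mathbb H$ as a left and as a right $R$-module. They are independent, being triangular with respect to the elements $w$. Hence
$$\mathbb H=\bigoplus_{w\in W_{\rm aff}}R\,\partial_w=\bigoplus_{w\in W^J}\partial_w\mathbb H_J,\qquad \mathbb H_J=\bigoplus_{w\in W_J}R\,\partial_w,\tag{4.1}$$
where $W^J$ is the set of minimal length representatives of $W_{\rm aff}/W_J$.

### 4.2. Rigidity

**4.2.1. Lemma.** *Let $J\in\mathcal P$. For each $m\in\mathbb Z^J$ there is an automorphism $\operatorname{tw}_m$ of the $R$-ring $\mathbb H_J$ with $s_j\mapsto x^{m_ja_j}s_j$. For $J'\subset J$, every homomorphism of $R$-rings $\mathbb H_{J'}\to\mathbb H_J$ is the restriction of some $\operatorname{tw}_m$.*

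*Proof.* Choose $\lambda\in\Lambda\otimes\mathbb Q$ with $\alpha_j(\lambda)=m_j$ for $j\in J$. Conjugation by $x^\lambda$ fixes $R$, sends $s_j$ to $x^{m_ja_j}s_j$, and sends $\partial_j$ to
$$\frac{1-x^{m_ja_j}}{1-x^{a_j}}+x^{m_ja_j}\partial_j\in\mathbb H_J .$$
This defines $\operatorname{tw}_m$, with inverse $\operatorname{tw}_{-m}$.

Let $\phi$ be a homomorphism and $j\in J'$. Then $\phi(s_j)r=s_j(r)\phi(s_j)$ for all $r\in R$. As $W_J$ acts faithfully on $R$, we get $\phi(s_j)=us_j$ with $u\in\mathbb K$. Applying this operator to $1$ shows that $u\in R$. Since $s_j^2=1$, the element $u$ is a unit, hence a scalar times a monomial.

Now apply the identity $(1-x^{a_j})\phi(\partial_j)=1-us_j$ to $1$. It gives $u\equiv1$ modulo $1-x^{a_j}$. Hence $u=x^{m_ja_j}$ for some integer $m_j$. The same identity determines $\phi(\partial_j)$. ∎

**4.2.2. Corollary.** *Let $J\mapsto\mathbb E_J$ be a diagram of $R$-rings on $\mathcal P$ such that each $\mathbb E_J$ is isomorphic to $\mathbb H_J$. Then any isomorphisms $\mathbb H_{\{j\}}\cong\mathbb E_{\{j\}}$, for $j\in\tilde I$, extend uniquely to an isomorphism of diagrams $\mathbb H_\bullet\cong\mathbb E_\bullet$.*

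*Proof.* Pick any isomorphism $\mathbb E_J\cong\mathbb H_J$. For $j\in J$, the composite $\mathbb H_{\{j\}}\cong\mathbb E_{\{j\}}\to\mathbb E_J\cong\mathbb H_J$ is given by an integer $m_j$. After correcting the chosen isomorphism by $\operatorname{tw}_{-m}$, all these composites are the inclusions. Since $R$ and the $\mathbb H_{\{j\}}$ generate $\mathbb H_J$, the corrected isomorphisms are unique and compatible with inclusions. ∎

### 4.3. The affine algebra as a colimit

**4.3.1. Proposition.** *Restriction of scalars is an equivalence*
$$\operatorname{Mod}\mathbb H\ \simeq\ \lim_{J\in\mathcal P^{op}}\operatorname{Mod}\mathbb H_J .$$
*Equivalently, induction gives $\operatorname{colim}_{\mathcal P}\operatorname{Perf}\mathbb H_J\simeq\operatorname{Perf}\mathbb H$.*

*Proof.* The functor is conservative, and its left adjoint sends $(M_J)$ to $\operatorname{colim}_J\mathbb H\otimes_{\mathbb H_J}M_J$. The complexes underlying the $M_J$ form a constant diagram with value $M=M_\varnothing$. So it suffices to prove that the unit
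$$M\longrightarrow\operatorname*{colim}_J\ \mathbb H\otimes_{\mathbb H_J}M_J$$
is a quasi-isomorphism.

Filter $\mathbb H$ by the right $\mathbb H_J$-modules $\bigoplus\partial_w\mathbb H_J$, summed over $w\in W^J$ with $\ell(w)\le n$. These filtrations are compatible as $J$ grows. On the associated graded, the map for $J\subset J'$ sends $\partial_w$ to $\partial_w$ if $w\in W^{J'}$, and to zero otherwise.

The associated graded diagram is therefore a direct sum over $w\in W_{\rm aff}$. Let $\operatorname{Des}(w)=\{j:w\alpha_j<0\}$. The summand for $w$ is zero on
$$\mathcal P_w=\{J\in\mathcal P:J\cap\operatorname{Des}(w)\neq\varnothing\},$$
and it is constant with value $M$ on the complement. Its colimit is $M\otimes C_*(\mathcal P,\mathcal P_w)$.

The poset $\mathcal P$ is contractible, since it has a least element. For $w\ne1$, the set $\operatorname{Des}(w)$ is nonempty and of finite type. The inclusions $J\supset J\cap\operatorname{Des}(w)\subset\operatorname{Des}(w)$ then contract $\mathcal P_w$. So only $w=1$ contributes, and it contributes $M$ through the unit. ∎

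## 5. Quasi-coherent sheaves on regular centralizers

In this section we describe the coherent side by the same rings. For an isogeny as in §1.1, let $\Lambda_1\supset\Lambda$ be the character lattice of $T_1$. The group $\Gamma$ acts on the Demazure algebras built from $\Lambda_1$, and it fixes each $\partial_w$. By (4.1), the invariants are the Demazure algebras built from $\Lambda$.

### 5.1. Morita equivalences

**5.1.1. Lemma.** *Let $Y$ be the quotient stack of an affine variety by a finite group. Let $\varpi:\tilde Y\to Y$ be finite, flat and surjective, with $\tilde Y$ an affine scheme. Then $\mathcal F\mapsto R\Gamma(\tilde Y,\varpi^*\mathcal F)$ is an equivalence $\operatorname{QCoh}(Y)\simeq\operatorname{Mod}\operatorname{End}(\varpi_*\mathcal O)$.*

*Proof.* The functor is conservative. It is corepresented by the vector bundle $(\varpi_*\mathcal O)^\vee$, which is compact and has no higher self-extensions. ∎

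**5.1.2. Lemma.** *The functor $\varpi^*$ identifies $\operatorname{QCoh}(\mathcal S_{L_J^\vee})$ with $\operatorname{Mod}\mathbb H_J$. The structure sheaf corresponds to the tautological module. The $\mathcal O^\kappa$ correspond exactly to its twists by the automorphisms $\operatorname{tw}_m$.*

*Proof.* By (D2) for $\Lambda_1$ and passage to $\Gamma$-invariants, $\operatorname{End}(\varpi_*\mathcal O)=\mathbb H_J$. The bundles $\mathcal O^\kappa$ give the submodules $x^\lambda R\subset\mathbb C[\Lambda_1]$, for $\lambda\in\Lambda_1$. Such a module is the twist of $R$ by conjugation by $x^{-\lambda}$. Every $m\in\mathbb Z^J$ arises in this way, because $\Lambda_1$ contains the fundamental weights. ∎

### 5.2. The regular centralizer

Let $\tilde{\mathbf J}=\mathbf J\times_{\mathcal S_{G^\vee}}T^\vee$. This is an affine scheme, smooth over $T^\vee$. Let $\tilde\varpi:\tilde{\mathbf J}\to\mathbf J$ be the projection.

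**5.2.1. Theorem.** *We have $\operatorname{End}(\tilde\varpi_*\mathcal O)\cong\mathbb H$, compatibly with $\operatorname{End}(\varpi_*\mathcal O)=\mathbb H_I$. Hence $\operatorname{Coh}(\mathbf J)\simeq\operatorname{Perf}\mathbb H$, and $\mathcal O_{\mathbf J}$ corresponds to $\mathbb H\otimes_{\mathbb H_I}R$.*

*Proof.* All the identifications below are $\Gamma$-equivariant. So for the first assertion we may assume that $G^\vee$ has simply connected derived group. Centralizers of semisimple elements of $G^\vee$ are then connected, by Steinberg's theorem.

Let $Q$ be the root lattice of $G^\vee$, and write $y^\mu$ for $\mu\in Q\subset W_{\rm aff}$. Then $\mathbb K\rtimes W_{\rm aff}=\mathbb K[Q]\rtimes W$. Over the regular semisimple locus, $\tilde{\mathbf J}$ is $W$-equivariantly the constant torus $T^{\vee,\rm ad}=\operatorname{Spec}\mathbb C[Q]$. By flatness, $A=\mathcal O(\tilde{\mathbf J})$ is a subring of $\mathbb K[Q]$. The subring $\mathcal O(\mathbf J)\subset A^W$ is central in $\mathbb K[Q]\rtimes W$. For a root $a$ of $G^\vee$ put
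$$z_a=\frac{1-y^a}{1-x^a}.$$

*Step 1: generators of $\mathbb H$.* The ring $\mathbb H$ contains $W_{\rm aff}$. Every affine reflection is conjugate to a simple one, so $\mathbb H$ contains $(1-x^a)^{-1}(1-s_a)$ and $(1-x^a)^{-1}(1-y^as_a)$. Their difference is $z_as_a$. The first of these elements lies in $\mathbb H_I$. Hence $\mathbb H$ is generated by $\mathbb H_I$, the $y^\mu$ and the $z_a$.

*Step 2: rank one.* Let $T_a\subset T^\vee$ be the complement of the kernels of all roots other than $\pm a$, and put $R_a=\mathcal O(T_a)$. Let $e(z)$ be the root subgroup of $-a$.

For $t\in T_a$, the element $t\,e(1)$ is regular and has the same image as $t$ in $T^\vee/\!/W$. Its centralizer in $G^{\vee,\rm ad}$ consists of elements of the form $y\,e(z)$, with $y\in T^{\vee,\rm ad}$. Indeed, if $a(t)\neq1$, then $t\,e(1)$ is conjugate to $t$ by the root subgroup. If $a(t)=1$, then $e(1)$ is regular unipotent in the centralizer of $t$, which has semisimple rank one.

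The element $y\,e(z)$ commutes with $t\,e(1)$ exactly when $z(1-a(t))=1-a(y)$. Therefore
$$R_aA=R_a[Q][z_a].\tag{5.1}$$

*Step 3: comparison.* The union of the $T_a$ has complement of codimension at least two. By Hartogs' theorem, a flat $R$-module $M$ therefore equals $\bigcap_aR_aM$ inside $\mathbb K\otimes_RM$.

Applied to $A$, this and (5.1) show that the $y^\mu$ and all the $z_a$ lie in $A$. Applied to the free module $\mathbb H$, it gives $A\subset\mathbb H$, because $R_aA\subset R_a\mathbb H$ by (5.1) and Step 1.

Multiplication now defines an algebra homomorphism
$$\mathcal O(\mathbf J)\otimes_{R^W}\mathbb H_I=\bigoplus_{w\in W}A\,\partial_w\longrightarrow\mathbb H .$$
It is injective by triangularity and surjective by Step 1. By (D2), its source is $\operatorname{End}_{\mathcal O(\mathbf J)}(A)$. This proves the first assertion.

For general $G$, Lemma 5.1.1 gives $\operatorname{QCoh}(\mathbf J)\simeq\operatorname{Mod}\mathbb H$. As $\mathbf J$ is smooth, the compact objects form $\operatorname{Coh}(\mathbf J)$. By flat base change, pushforward to $\mathcal S_{G^\vee}$ corresponds to restriction to $\mathbb H_I$. So pullback corresponds to induction, and $\mathcal O_{\mathbf J}$ corresponds to $\mathbb H\otimes_{\mathbb H_I}R$. ∎

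## 6. Proof of the Mirror Theorem 1.2.1

### 6.1. The diagram of Floer algebras

Let $F\subset X_O$ be a cotangent fiber, so that $\operatorname{End}(F)=R$. Let $\mathbb E_\sigma$ and $\mathbb E_J$ be the opposite endomorphism algebras of its images in $\mathcal W(X_\sigma)$ and $\mathcal W(X_J)$.

The image of $F$ corepresents restriction to $X_O$. By Lemma 3.6.2, Theorem 3.6.1 and Lemma 5.1.2, this restriction is identified with the forgetful functor $\operatorname{Mod}\mathbb H_{J(\sigma)}\to\operatorname{Mod}R$. Hence $F$ split-generates, and $\mathbb E_\sigma$ lies in degree zero and is isomorphic to $\mathbb H_{J(\sigma)}$ as an $R$-ring.

Algebras with cohomology in degree zero form an ordinary category. So the diagram of wrapped categories is obtained by applying $\operatorname{Perf}$ to a strict diagram of $R$-rings.

By Lemma 4.2.1, the map $\mathbb E_{J(\sigma)}\to\mathbb E_\sigma$ induced by $X_{J(\sigma)}\subset X_\sigma$ is an isomorphism. The functor $\sigma\mapsto J(\sigma)$ is cofinal, because the sets $\sigma$ with $J(\sigma)\supset J$ are the faces of a simplex. Thus (3.1) becomes
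$$\mathcal W(\mathcal M)\simeq\operatorname*{colim}_{J\in\mathcal P}\ \operatorname{Perf}\mathbb E_J.\tag{6.1}$$

### 6.2. Compatible systems of Kostant sections

**6.2.1. Definition** ([JY, §8]). A *compatible system* consists of a Kostant section $S_J$ of $\mathcal T_J$ for each $J\in\mathcal P$, together with isomorphisms $\operatorname{res}^J_{J'}S_J\cong S_{J'}$ for $J'\subset J$. The isomorphisms are given up to scalars and are required to be transitive.

**6.2.2. Proposition.** *Compatible systems exist. Each one gives an isomorphism of diagrams of $R$-rings $\mathbb E_\bullet\cong\mathbb H_\bullet$ under which every $S_J$ is the tautological module.*

*Proof.* By Theorem 3.6.1(1) and Lemmas 5.1.2 and 4.2.1, the Kostant sections in $\mathcal W(X_J)$ are exactly the pullbacks of the tautological module along isomorphisms of $R$-rings $\mathbb E_J\cong\mathbb H_J$. Corollary 4.2.2 provides an isomorphism of diagrams. The tautological modules restrict to one another, so their pullbacks form a compatible system.

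Conversely, take a compatible system and fix an isomorphism $S_\varnothing\cong R$. Each $S_J$ is then identified with $R$ as an $R$-module, up to a scalar. The resulting action maps $\mathbb E_J\to\operatorname{End}_{\mathbb C}(R)$ do not depend on the scalars, and they commute with the maps of the diagram.

Two trivializations of a free $R$-module of rank one differ by a unit of $R$, and conjugation by a unit preserves $\mathbb H_J$. So by the first paragraph, each action map is an isomorphism onto $\mathbb H_J$. ∎

A different choice of $S_\varnothing\cong R$ changes the result by an inner automorphism. The proof uses only Theorem 3.6.1 for each $J$ separately. It therefore applies unchanged to the diagram of sectors chosen in [JY], and identifies that diagram with the same $\mathbb H_\bullet$.

### 6.3. Finishing the proof

Fix a compatible system. By (6.1), Proposition 6.2.2, Proposition 4.3.1 and Theorem 5.2.1,
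$$\mathcal W(\mathcal M_G^\circ)\simeq\operatorname*{colim}_{J\in\mathcal P}\operatorname{Perf}\mathbb H_J\simeq\operatorname{Perf}\mathbb H\simeq\operatorname{Coh}\big(J^{G^{\vee,\rm ad}}_{G^\vee}\big).$$
The Kostant section $S_I$ is the tautological $\mathbb H_I$-module. It goes to $\mathbb H\otimes_{\mathbb H_I}R$, and hence to the structure sheaf. If $G$ is adjoint, then $\mathcal K_I$ is a point, so $S_I$ is the unique Kostant section of $\mathcal T_G$. This proves Theorem 1.2.1. ∎

The fiber $F$ goes to the free module $\mathbb H$. So the proof also shows that $F$ split-generates $\mathcal W(\mathcal M_G^\circ)$ and that $HW^*(F,F)^{op}\cong\mathbb H$.
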